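\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\F{\mathbb{F}}
\newcommand\Gm{\Gamma}
\newcommand\Sg{\Sigma}
\newcommand\sg{\sigma}
\newcommand\lm{\lambda}
\newcommand\dl{\delta}
\newcommand\om{\omega}
\newcommand\eps{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\supp{\operatorname{supp}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}

\title{Primitive subalgebras of Matsuo algebras\\ with and without flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galt, Joshi, Mamontov, Shpectorov and Staroletov showed that every involutive
automorphism, or flip, of a Fischer space yields a primitive algebra of Monster
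type $(2\eta,\eta)$, generated by single and double axes of the Matsuo algebra.
Gorshkov and Shpectorov asked whether there are primitive subalgebras generated
by such axes that no flip fixes.

We show that there are, for every admissible field and every admissible $\eta$.
A new construction gives an infinite series of algebras, of dimension $3m^2$,
which have no flip in any realization by single and double axes. In the other
direction, we prove the converse of the flip construction, for $\eta\neq 2$ and
any number of generators, when the ambient group belongs to one of the infinite
families in Fischer's classification.
\end{abstract}

\section{Introduction}

An axial algebra is a commutative algebra generated by idempotents whose
eigenspaces multiply according to a fusion law. Basic examples are the Matsuo
algebras \cite{hrs}. Such an algebra $M=M_\eta(\Gm)$ has as a basis the points
of the Fischer space $\Gm$ of a $3$-transposition group. The points are called
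\emph{single axes}, and a sum of two distinct non-collinear points is a
\emph{double axis}. Throughout the paper, the ground field $\F$ has
characteristic different from $2$, and $\eta\in\F\setminus\{0,1,\frac12\}$.

Galt, Joshi, Mamontov, Shpectorov and Staroletov \cite{gjmss} proved that double
axes obey the fusion law of Monster type $(2\eta,\eta)$. Let $Y$ be a set of
single and double axes. The subalgebra $A$ generated by $Y$ is \emph{primitive}
if every $y\in Y$ spans its own $1$-eigenspace in $A$. After classifying the
primitive subalgebras with two generators, and some with three, the authors of
\cite{gjmss} arrived at the \emph{flip construction}. A \emph{flip} is an
automorphism $\sg$ of $\Gm$ of order two. The points fixed by $\sg$, together
with the double axes of the form $a+a^\sg$, generate a primitive subalgebra, the
\emph{flip subalgebra} $A(\sg)$.

Since then, Franchi, Mainardis and Shpectorov \cite{fms} have classified the
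$2$-generated primitive algebras of Monster type $(2\eta,\eta)$. Mamontov and
Staroletov \cite{ms} have dealt with seven of the nine diagrams for one single
and two double axes, and Rodrigues and Shpectorov \cite{rs} have studied the
radicals of flip subalgebras. Whether the flip construction accounts for all
primitive subalgebras has remained open. In their recent list, Gorshkov and
Shpectorov ask if there is a primitive subalgebra, generated by single and double
axes, which lies in the fixed subalgebra of no flip \cite[Problem 5.19]{gs}.

To avoid trivial answers, one assumes that $Y$ contains a double axis and works
in the \emph{ambient space} of $A$, the subspace of $\Gm$ generated by the points
occurring in $Y$ (cf.\ \cite[Definition 5.20]{gs}). We say that $\sg$
\emph{fixes} $A$ if it fixes every element of $A$. Our first result solves the
problem.

\begin{theorem}\label{series}
For all $\F$ and $\eta$, and every odd $m\geq 3$, there is a primitive
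subalgebra $N_m(\eta)$ of a Matsuo algebra, of dimension $3m^2$ and generated by
$4m-2$ double axes, which is fixed by no flip of its ambient space. The last
property holds for every embedding of $N_m(\eta)$ in a Matsuo algebra
$M_\eta(\Gm')$ that takes the generators to single or double axes.
\end{theorem}

These algebras come from a general construction, in which cosets of subspaces
replace the orbits of a flip. It gives an exact criterion for primitivity in its
setting (Theorem \ref{criterion}). It also gives an example without a flip in
which only one generator is a double axis (Proposition \ref{E6}). The underlying
idea is that linear conditions over $\F_2$ can be consistent locally but not
globally. This idea is familiar from the graphs of Cai, F\"urer and Immerman
\cite{cfi} and from the Klein configurations of \cite{ep,mp}.

The $3$-transposition groups in all these examples have non-central normal
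$2$-subgroups. So one may still hope for a converse of the flip construction in
the almost simple groups. Our second result provides it. We call a Fischer space
\emph{classical} if it consists of points spanning a non-degenerate orthogonal
space over $\F_3$ or unitary space over $\F_4$; see Definition \ref{classical}.

\begin{theorem}\label{converse}
Suppose that $\eta\neq 2$. Let $A$ be a primitive subalgebra generated by a set of
single and double axes, at least one of them double. If the ambient space $\Gm$
of $A$ is connected and classical, then $A\subseteq A(\sg)$ for some flip $\sg$
of $\Gm$.
\end{theorem}

There is no bound on the number of generators, and the proof uses no
classification of groups. The condition $\eta\neq 2$ cannot be dropped (see
Section \ref{discussion}). Fischer's theorem now gives the following.

\begin{corollary}\label{fischer}
Let $\eta$ and $A$ be as in the first two sentences of Theorem \ref{converse}.
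Suppose that the ambient space $\Gm$ is connected and comes from a finite group
$G$ whose soluble normal subgroups are central. Then $A$ lies in a flip
subalgebra of $M_\eta(\Gm)$, except possibly when $G/Z(G)$ is one of $Fi_{22}$,
$Fi_{23}$, $Fi_{24}$, $P\Omega_8^+(2){:}S_3$ and $P\Omega_8^+(3){:}S_3$.
\end{corollary}

We do not settle these five groups.

The paper is organized as follows. Section 2 collects the facts on double axes
that we need. Section 3 contains the new construction and the proof of Theorem
\ref{series}. In Section 4, we restate Theorem \ref{converse} in terms of Gram
matrices. The orthogonal case is treated in Section 5 and the unitary case in
Section 6. Section 7 discusses the limits of the results.

\section{Double axes}

Let $D$ be a normal generating set of involutions in a group, with $|ab|\leq 3$
for all $a,b\in D$. The Fischer space $\Gm$ has point set $D$, and its lines are
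the triples $\{a,b,a^b\}$ with $|ab|=3$. A \emph{subspace} is a set of points
containing every line that it meets twice. In $M=M_\eta(\Gm)$, the points are
idempotents. The product of distinct points $a$ and $b$ is
$\frac\eta2(a+b-a^b)$ if they are collinear, and $0$ otherwise.

The Frobenius form on $M$ has $(a,a)=1$. On two distinct points it takes the
value $\frac\eta2$ if they are collinear, and $0$ otherwise. Conjugation by $a$
induces the Miyamoto involution $\tau_a$ of $M$. Checking on the basis, we see
that
\begin{equation}\label{adjoint}
au=\tfrac\eta2(u-u^{\tau_a})+(a,u)a\qquad(u\in M).
\end{equation}

The \emph{support} $\supp(y)$ of a single or double axis $y$ is the set of points
occurring in it. For a double axis $x=a+a'$, the following facts are proved in
\cite[Section 4]{gjmss}. Multiplication by $x$ is semisimple, with eigenvalues in
$\{1,0,2\eta,\eta\}$. Its $1$-eigenspace is $\la a,a'\ra$. The map $\tau_x$,
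which negates the $\eta$-eigenspace and fixes the other eigenvectors, equals
$\tau_a\tau_{a'}$. We also use the operator
$$T_y(u)=\sum_{b\in\supp(y)}u^{\tau_b}.$$
The first claim of the next lemma is essentially
\cite[Proposition 5.2]{gjmss}.

\begin{lemma}\label{primitive}
A double axis $x=a+a'$ in a subalgebra $A$ is primitive in $A$ if and only if
$(a,u)=(a',u)$ for all $u\in A$. If $y$ is a single axis in $A$ or a primitive
double axis of $A$, then $A$ is invariant under $T_y$ and $\tau_y$.
\end{lemma}

\begin{proof}
The eigenspaces of $x$ are pairwise orthogonal. So the component of $u$ in the
$1$-eigenspace is $(a,u)a+(a',u)a'$. For $u\in A$, this component lies in $A$,
and the first claim follows. The invariance under $T_y$ now follows from
(\ref{adjoint}). Finally, $T_y=\tau_y$ if $y$ is single, and
$T_y^2=2+2\tau_y$ if $y$ is double.
\end{proof}

The following is a form of \cite[Corollary 5.3]{gjmss}, with the necessary
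condition $\eta\neq2$ added.

\begin{lemma}\label{symmetric}
Suppose that $\eta\neq 2$. Let $x=a+a'$ be primitive in $A$, and let $z\neq x$ be
any single or double axis in $A$. Then $x$ and $z$ have disjoint supports, and
$a$ and $a'$ are collinear with equally many points of $\supp(z)$.
\end{lemma}

\begin{proof}
If $a\in\supp(z)$ then $(a,z)=1$. Otherwise $(a,z)$ is $0$, $\frac\eta2$ or
$\eta$, according to the number of points of $\supp(z)$ collinear with $a$. These
four values are distinct, and $(a,z)=(a',z)$.
\end{proof}

\section{Coset subalgebras}

\subsection{Construction}

Let $\Sg$ be a set of non-zero vectors in an $\F_2$-space with an alternating
form, such that $p+q\in\Sg$ whenever $p,q\in\Sg$ are not orthogonal. These
triples $\{p,q,p+q\}$ are the lines of a Fischer space on $\Sg$. Indeed, we can
embed the vector space in a non-degenerate one and take the transvections with
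centres in $\Sg$.

Let $W$ be a finite $\F_2$-space. Adding $W$ to the radical of the form, we get a
Fischer space $\Sg\times W$. Its lines are the triples
$\{(p;s),(q;t),(p+q;s+t)\}$ with $p$ and $q$ collinear. For $C\subseteq W$, set
$$[C]_p=\sum_{t\in C}(p;t)\in M_\eta(\Sg\times W).$$
Let $C$ and $C'$ be cosets of subspaces $U$ and $U'$. Then $[C]_p[C']_q=0$ if $p$
and $q$ are distinct and non-collinear. In the remaining cases,
\begin{align}
[C]_p[C']_p&=[C\cap C']_p,\label{meet}\\
[C]_p[C']_q&=\tfrac\eta2\big(|U'|\,[C]_p+|U|\,[C']_q-|U\cap U'|\,[C+C']_{p+q}\big).
\label{join}
\end{align}

\begin{definition}
A family $(U_p)_{p\in\Sg}$ of subspaces of $W$ is \emph{subadditive} if
$U_{p+q}\subseteq U_p+U_q$ for all collinear $p$ and $q$. Its \emph{coset
subalgebra} is the span of all $[C]_p$, where $p\in\Sg$ and $C$ is a coset of
$U_p$.
\end{definition}

This is a subalgebra, since the set $C+C'$ in (\ref{join}) is a union of cosets
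of $U_{p+q}$.

\begin{theorem}\label{criterion}
Suppose that $S$ generates $\Sg$, and that a subspace $U_p\subseteq W$ of
dimension at most one is given for each $p\in S$. The single and double axes
$[U_p]_p$, $p\in S$, generate a primitive subalgebra $A$ if and only if
$(U_p)_{p\in S}$ extends to a subadditive family.
\end{theorem}

\begin{proof}
If the family extends, then $A$ lies in the coset subalgebra. The latter contains
no point $(p;t)$ with $U_p\neq 0$, so the double axes are primitive.

Conversely, suppose that $A$ is primitive. Let $\mathcal U_p$ be the set of
subspaces $U$ with $[U]_p\in A$. By (\ref{join}), if $p$ and $q$ are collinear,
$U\in\mathcal U_p$ and $U'\in\mathcal U_q$, then $U+U'\in\mathcal U_{p+q}$. As $S$
generates $\Sg$, every $\mathcal U_p$ is non-empty. By (\ref{meet}), it has a
least member, and these least members form a subadditive family. For $p\in S$,
the least member is $U_p$, by primitivity.
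\end{proof}

For example, let $\Sg$ be a line, with subspaces $\la d\ra$, $\la d\ra$ and
$\la d'\ra$ for distinct non-zero $d$ and $d'$. The three double axes generate a
subalgebra that is not primitive. Yet switching the two points in each of them
preserves collinearity. So the symmetry condition of
\cite[Theorem 5.5]{gjmss} is not sufficient for primitivity.

\subsection{One double axis}

\begin{proposition}\label{E6}
For all $\F$ and $\eta$, there is a primitive subalgebra, generated by six single
axes and one double axis, which is fixed by no flip of its ambient space.
\end{proposition}

\begin{proof}
Let $\Sg$ be the set of $36$ roots of $E_6$ modulo $2$, and let $W=\F_2$. Let $S$
consist of the seven nodes of the extended Dynkin diagram, with branch node $r$.
The other six nodes generate a subspace of type $3A_2$, which does not contain
$r$. Set $U_p=0$ on this subspace and $U_p=W$ elsewhere. This family is
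subadditive, so the seven axes $[U_p]_p$, $p\in S$, generate a primitive
subalgebra. Its ambient space contains $\Sg\times\{0\}$ and $(r;1)$, and hence
equals $\Sg\times W$.

Let $\sg$ be an automorphism fixing the seven axes. It preserves the first
coordinate on a generating set, and so everywhere. Thus $(p;t)^\sg=(p;t+f(p))$,
where $f(p+q)=f(p)+f(q)$ for collinear $p$ and $q$. The simple roots generate
$\Sg$ and are linearly independent, so $f$ is the restriction of a linear
function. It vanishes on $S\setminus\{r\}$. The highest root has coefficient $3$
at $r$, so $f(r)=0$ as well. Therefore $\sg=1$.
\end{proof}

\subsection{Infinite series}

Let $n=2m$ with $m\geq3$. Let $\Sg$ be the Fischer space of $S_n$, formed by the
vectors $e_i+e_j\in\F_2^n$, which we abbreviate to $ij$. Indices are read modulo
$n$. Take $W=\{0,d_0,d_1,d_2\}\cong\F_2^2$.

Give $ij$ the colour $d_0$ if $i$ and $j$ have the same parity. Give
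$\{i,i+1\}$ the colour $d_1$ if $i$ is odd, and $d_2$ if $i$ is even. Set
$U_{ij}=\la d\ra$ if $ij$ has colour $d$, and $U_{ij}=W$ if it has no colour.
This family is subadditive. Indeed, $U_{ij}+U_{jk}=W$ unless $ij$ and $jk$ have
the same colour. That colour can only be $d_0$, and then $ik$ has it too.

Let $N=N_m(\eta)$ be the coset subalgebra. For a coloured pair $ij$, let $x_{ij}$
be the double axis $[U_{ij}]_{ij}$.

\begin{proposition}\label{generators}
The algebra $N$ has dimension $3m^2$. It is generated by the $4m-2$ axes
$x_{i,i+1}$, $1\leq i\leq n$, and $x_{i,i+2}$, $1\leq i\leq n-2$, which are
primitive in $N$.
\end{proposition}

\begin{proof}
There are $m^2+m$ coloured pairs and $m^2-2m$ others, which gives the dimension.
Primitivity follows from Theorem \ref{criterion}. Let $A$ be the subalgebra
generated by the listed axes. By (\ref{join}), it contains all $x_{ij}$ of colour
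$d_0$. If $i$ and $j$ have opposite parity, choose $k=j\pm1$ different from $i$.
Then the product $x_{ik}x_{kj}$ shows that $[W]_{ij}\in A$. Products of two such
elements give $[W]_{ij}\in A$ for the remaining pairs. The elements $x_{ij}$ and
$[W]_{ij}$ span $N$.
\end{proof}

We can now prove Theorem \ref{series}.

\begin{proof}
Let $m$ be odd. We first record three properties of $N$ as an abstract algebra.
Let $x=x_{ij}$ have colour $d$, and let $y=x_{jk}$ with $k\neq i$.
\begin{itemize}
\item[(a)] By (\ref{join}), $[W]_{jk}-[W]_{ik}$ is a $2\eta$-eigenvector of $x$.
\item[(b)] The component of $y$ in the $1$-eigenspace of $x$ is $\eta x$.
\item[(c)] $y^{\tau_x}=[U_{jk}+d]_{jk}$.
\end{itemize}

Now view $N$ inside any $M_\eta(\Gm')$ in which the generators are single or
double axes. By (a), they are double. Let $\sg$ be an automorphism of $\Gm'$
fixing $N$. For a double axis $x\in N$, let $\eps(x)\in\F_2$ be $1$ if $\sg$
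switches its two points, and $0$ otherwise.

Suppose that $x=x_{ij}=a+a'$ and $y=x_{jk}=b+b'$ are double axes of
$M_\eta(\Gm')$. By (b), $(a,y)=(a',y)=\eta$, so both $a$ and $a'$ are collinear
with both $b$ and $b'$. Hence
$$xy=\eta(x+y)-\tfrac\eta2w,\qquad w=a^b+a'^{\,b'}+a^{b'}+a'^{\,b}.$$
Since $a^b=b^a$, the involution $\tau_x$ permutes the four terms of $w$ by
switching the letters $a$ and $a'$. Likewise, $\tau_y$ switches the letters $b$
and $b'$.

First let $x$ and $y$ have colour $d_0$. Then $w=2x_{ik}$ by (\ref{join}). By (c),
$\tau_x$ fixes $y$. It does not fix $b$, because $b^a\neq b^{a'}$. So it switches
$b$ and $b'$, which means that $a^b=a'^{\,b'}$ and $a^{b'}=a'^{\,b}$. Thus
$x_{ik}=a^b+a^{b'}=y^{\tau_a}$ is a double axis, and
\begin{equation}\label{additive}
\eps(x_{ik})=\eps(x_{ij})+\eps(x_{jk}).
\end{equation}
By induction, all $x_{ij}$ of colour $d_0$ are double axes, and (\ref{additive})
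holds for them.

Next let $x=x_{i,i+1}$, $y=x_{i+1,i+2}$ and $z=x_{i,i+2}$. By (\ref{join}) and
(c), $w=z+z^*$, where $z^*=z^{\tau_x}=z^{\tau_y}$. As $zz^*=0$, the component of
$z^*$ in the $1$-eigenspace of $z$ is zero. So the double axes $z$ and $z^*$ have
disjoint supports, and the four terms of $w$ are distinct. Both $\tau_x$ and
$\tau_y$ move $\supp(z)$ off itself, so $z$ is $a^b+a'^{\,b'}$ or
$a^{b'}+a'^{\,b}$. Since $\sg$ fixes $z$, we obtain $\eps(x)=\eps(y)=\eps(z)$.

Therefore $\eps$ takes one value, say $\eps_0$, on all $x_{i,i+1}$ and
$x_{i,i+2}$. By (\ref{additive}), its values on the $m$ axes
$x_{2,4},x_{4,6},\ldots,x_{n,2}$ add up to zero. As $m$ is odd, $\eps_0=0$. So
$\sg$ fixes every point in the supports of the generators, and hence every point
of the ambient space.
\end{proof}

\section{Classical Fischer spaces}

We write $[v]$ for the $1$-space spanned by a vector $v$. From now on, the letters
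$a,b,c,\ldots$ denote vectors. Thus $[a+b]$ is a $1$-space, while $[a]+[b]$ is an
element of the Matsuo algebra.

\begin{definition}\label{classical}
Let $V$ be a vector space with a non-degenerate form $h$. A Fischer space is
\emph{classical} if its points are distinct $1$-spaces $[a]$ spanning $V$, where
either
\begin{itemize}
\item[{\rm(O)}] $V$ is over $\F_3$, $h$ is symmetric, and $h(a,a)=1$; or
\item[{\rm(U)}] $V$ is over $\F_4$, $h$ is hermitian, and $h(a,a)=0$.
\end{itemize}
Distinct points $[a]$ and $[b]$ must be collinear exactly when $h(a,b)\neq0$, and
the third point of their line must be $[b+h(b,a)a]$.
\end{definition}

We take $h$ to be linear in the first argument. The involution $\tau_{[a]}$ is
induced by the isometry $v\mapsto v+h(v,a)a$. In this way, we let the Miyamoto
involutions act on $V$.

Fischer's theorem \cite{f,ch} is stated in \cite[Theorem 5.1]{hs}. Up to its
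centre, a group $G$ as in Corollary \ref{fischer} is one of the five groups
listed there, or $S_n$ with $n\geq5$, $O^\pm_{2n}(2)$, $Sp_{2n}(2)$, $SU_n(2)$, or
the reflection group ${}^+\Omega_n^\pm(3)$. The last two families have Fischer
spaces of types (U) and (O). The first three are generated by transvections of a
non-degenerate symplectic space over $\F_2$; for $S_n$, take the vectors of even
weight modulo their radical. Extending the form to a hermitian form over $\F_4$
puts these groups in type (U). So Corollary \ref{fischer} follows from Theorem
\ref{converse}.

\subsection{Setup}

Until the end of Section \ref{unitary}, we assume the hypotheses of Theorem
\ref{converse}. Let $Y$ be the generating set of $A$, and let $X$ be its closure
under the group $K=\la\tau_y\mid y\in Y\ra$. By Lemma \ref{primitive}, $X$
consists of primitive axes of $A$. Also, $\tau_x\in K$ for all $x\in X$. We refer
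to the members of $X$ as \emph{singles} and \emph{doubles}.

A \emph{frame} of a double $[b]+[b']$ is an ordered pair $(b,b')$ of vectors
representing its points. A frame of a single is one such vector. Given frames of
$y,z\in X$, let $G_{yz}=(h(b,c))$, where $b$ and $c$ run through the two frames.
A change of frame multiplies $G_{yz}$ by a monomial matrix. If $y^{\tau_x}$ is
given the image of the frame of $y$, then
\begin{equation}\label{move}
G_{y^{\tau_x},z}=G_{yz}+G_{yx}G_{xz}.
\end{equation}

Join distinct $y,z\in X$ by an edge if $G_{yz}\neq0$. This graph is connected,
because $\Gm$ is connected and is generated by the supports. By Lemma
\ref{symmetric}, every edge is of one of three kinds:
\begin{itemize}
\item \emph{monomial}: $G_{yz}$ is a monomial $2\times2$ matrix;
\item \emph{thin}: $G_{yz}$ has rank one and no zero entries;
\item \emph{thick}: $G_{yz}$ has rank two and no zero entries.
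\end{itemize}
All edges at a single are thin. Suppose that $y$ and $z$ have frames $(b,b')$ and
$(c,c')$, and that $G_{yz}=\operatorname{diag}(\lm,\mu)$. Then a direct
calculation gives
\begin{equation}\label{conjugate}
b^{\tau_z\tau_y}=\lm c,\qquad b'^{\,\tau_z\tau_y}=\mu c'.
\end{equation}
So the ends of a monomial edge are conjugate under $K$.

Let $w,y,x,z$ be consecutive vertices of a chordless cycle of length at least
four, and set $y^*=y^{\tau_x}$. By (\ref{move}),
\begin{equation}\label{shorten}
G_{wy^*}=G_{wy},\qquad G_{y^*z}=G_{yx}G_{xz}.
\end{equation}
If the last product is non-zero, we can shorten the cycle by putting $y^*$ in
place of $y$ and $x$.

\begin{lemma}\label{extend}
Suppose that every member of $X$ has an old frame and a new frame. Suppose that
the new matrices $G_{yz}$ are all equal to the old ones or, in case {\rm(U)}, are
all obtained from them by conjugating the entries. If the two frames order the
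points of some double differently, then the conclusion of Theorem \ref{converse}
holds.
\end{lemma}

\begin{proof}
The frames span $V$, and $h$ is non-degenerate. So a linear combination of frame
vectors is zero exactly when it is orthogonal to all frame vectors. Hence the map
from the old frames to the new ones extends to a linear or semilinear bijection
of $V$, which preserves or conjugates $h$. This bijection preserves a generating
set of $\Gm$ and respects the formula for the third point of a line. So it
induces an automorphism $\sg\neq1$ of $\Gm$. As $\sg^2$ fixes all points of the
supports, $\sg$ is a flip. Every member of $Y$ is a fixed point of $\sg$, a sum of
two fixed points, or a double axis whose points $\sg$ switches. Thus
$A\subseteq A(\sg)$.
\end{proof}

\section{Orthogonal type}

In this section we prove Theorem \ref{converse} in case (O). The \emph{diagonals}
of a double with frame $(a,a')$ are the two orthogonal $1$-spaces $[a+a']$ and
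$[a-a']$. The diagonal of a single is its point. The group $K$ permutes the
diagonals. Note that $\tau_y$ acts as $-1$ on the span of the frame of $y$, and as
$1$ on its orthogonal complement.

\begin{proposition}
If there are no thick edges, then $A$ lies in a flip subalgebra.
\end{proposition}

\begin{proof}
For suitable frames, a given non-zero $G_{yz}$ is the identity matrix or has all
entries $1$. It follows that every diagonal is orthogonal to at least one
diagonal of each double.

Join two diagonals if they are not orthogonal. Let $[e]$ and $[f]$ be the
diagonals of a double $x$. We claim that they lie in different components.
Otherwise, let $[e]=[v_0],[v_1],\ldots,[v_k]=[f]$ be a shortest path. By the
first paragraph, $k\geq3$. Let $[v_1]$ be a diagonal of $y$. Then $v_2$ is
orthogonal to the other diagonal of $y$, if there is one. So
$v_2^{\tau_y}=v_2\pm v_1$. This vector spans a diagonal which is orthogonal to
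neither $v_0$ nor $v_3$, and we get a shorter path. This proves the claim.

Let $V_1$ be spanned by the component of $[e]$, and $V_2$ by all other diagonals.
These subspaces are orthogonal and span $V$, so $V=V_1\oplus V_2$. The isometry
acting as $-1$ on $V_1$ and as $1$ on $V_2$ fixes every diagonal. Hence it maps a
frame of any $y\in X$ to a frame of $y$. It switches the points $[e\pm f]$ of
$x$, so Lemma \ref{extend} applies.
\end{proof}

\begin{lemma}\label{no mixing}
No double lies on both a thick edge and a thin edge.
\end{lemma}

\begin{proof}
Let $x$ have a thick neighbour $y$ and a thin neighbour $z$. Choose frames so that
all entries of $G_{xz}$ are $1$. Let $(a,a')$ be the frame of $x$, and set
$e=a+a'$ and $f=a-a'$.

If $z$ has frame $(c,c')$, set $g=c-c'$. Then $\tau_x\tau_z$ sends $c+c'$ to $-e$
and $g$ to $-g$, so $z^{\tau_x\tau_z}=[e+g]+[e-g]$. If $z=[c]$, set $g=c-e$. Then
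$z+z^{\tau_x}=[e+g]+[e-g]$. In both cases, $g$ is orthogonal to $a$ and $a'$, and
$h(g,g)=-1$. So $A$ contains the two double axes
$$u=[e+g]+[e-g],\qquad\tfrac12T_x(u)=[f+g]+[f-g].$$

Since $xy$ is thick, $y$ has a frame $(b,b')$ with $h(b,f)=h(b',e)=0$ and with
$h(b,e)$ and $h(b',f)$ non-zero. In particular, $y$ is neither of these two double
axes, and Lemma \ref{symmetric} applies. The point $[b]$ is collinear with two
points of $u$ if $h(b,g)=0$, and with one otherwise. The point $[b']$ is collinear
with none if $h(b',g)=0$, and with two otherwise. Hence $h(b,g)=0\neq h(b',g)$.
The second double axis gives $h(b',g)=0\neq h(b,g)$, a contradiction.
\end{proof}

\begin{proposition}
If there is a thick edge, then $A$ lies in a flip subalgebra.
\end{proposition}

\begin{proof}
By Lemma \ref{no mixing} and (\ref{conjugate}), the set of doubles lying on thick
edges is closed under adjacency. So it equals $X$, and there are no thin edges.
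Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Each of the
eight monomial and eight thick matrices over $\F_3$ either commutes or
anticommutes with $J$. Call it \emph{even} or \emph{odd} accordingly. The parity
of a closed walk is that of the product of its matrices. It does not depend on
the frames. Here we allow a walk to pause at a vertex $y$, as $G_{yy}=I$.

Suppose that there is an odd closed walk. A shortest one is a chordless cycle,
since a repeated vertex or a chord would split it into two shorter closed walks.
By (\ref{shorten}), it is a triangle $x,y,z$. But then the right side of
(\ref{move}) is the sum of an even and an odd matrix. Such a sum is not zero, even
or odd, and this is a contradiction.

Reversing a frame changes the parity of all edges at that vertex. So we can make
the edges of a spanning tree even, and then all edges are even. Replacing every
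frame $(b,b')$ by $(b',-b)$ changes $G_{yz}$ to $JG_{yz}J^{-1}=G_{yz}$. Now Lemma
\ref{extend} applies.
\end{proof}

\section{Unitary type}\label{unitary}

We turn to case (U), and write $\F_4=\{0,1,\om,\om^2\}$. Call a matrix
\emph{real} if reversing the order of its rows and of its columns has the effect
of conjugating its entries. Sums and products of real matrices are real. The
non-zero real rows of length two are $(1,1)$, $(\om,\om^2)$ and $(\om^2,\om)$.

When a double $x$ with frame $(a,a')$ is under discussion, we write
$$\phi(v)=(h(v,a),h(v,a')).$$
The rows of $G_{yx}$ are then the vectors $\phi(b)$, for $b$ in the frame of $y$.
Note that now $G_{yy}=0$ for all $y\in X$.

\subsection{Marks}

\begin{definition}
Let $y$ be a thin neighbour of a double $x$. The \emph{mark} of $y$ at $x$ is the
non-zero real row to which the rows of $G_{yx}$ are proportional. The marks of
$x$ are the marks at $x$ of all its thin neighbours.
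\end{definition}

For thin neighbours $y$ and $z$ of a double $x$, we have $G_{yx}G_{xz}=0$ if and
only if $y$ and $z$ have the same mark at $x$. The number of marks of $x$ does not
depend on the frame, and it is constant on $K$-orbits.

\begin{lemma}\label{one mark}
If $x$ has a thick neighbour $y$, then $x$ has exactly one mark. It is the
non-zero real row proportional to neither row of $G_{yx}$.
\end{lemma}

\begin{proof}
Choose frames with
$G_{yx}=G=\left(\begin{smallmatrix}\om&\om^2\\\om^2&\om\end{smallmatrix}\right)$.
Then $G_{yx}G_{xy}=S=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
By (\ref{move}), the matrix of $y^{\tau_x\tau_y}$ with $x$ is $G+SG$, which has
all entries $1$. So the stated row is a mark.

Suppose that a thin neighbour $z$ gives another mark. Let $(b,b')$ and $(c,c')$ be
frames of $y$ and $z$, where we put $c'=c$ if $z$ is single. Choosing all frames
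afresh, we may assume that
$$\phi(c)=\phi(c')=\phi(b')=(1,1),\qquad\phi(b)=(\om,\om^2).$$
Replacing $z$ by $z^{\tau_x}$ adds $a+a'$ to $c$ and $c'$. This adds $1$ to
$h(b,c)$ and $h(b,c')$, and it does not change $h(b',c)$ and $h(b',c')$. But the
zeros in one row of $G_{yz}$ determine those in the other row. Hence $h(b,c)$ and
$h(b,c')$ lie outside $\F_2$, and $G_{yz}$ has no zero entries.

The element $u=[c+a]+[c+a']+[c'+a]+[c'+a']$ is $T_x(z)$ or $2T_x(z)$, so it lies
in $A$. No two of its terms are collinear, and no point occurs more than twice.
The point $[b]$ is collinear with exactly two of the terms, so $([b],u)=\eta$. If
neither $h(b',c)$ nor $h(b',c')$ is $1$, then $([b'],u)=2\eta$. If both are $1$,
then $([b'],u)\in\{0,1,2\}$. Both cases contradict Lemma \ref{primitive}.

So we may assume that $h(b',c)=1$ and $h(b',c')=t\notin\F_2$. Replacing $z$ by
$z^{\tau_x}$ if necessary, we also have $h(b,c')=t$. Now
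$$\phi(c^{\tau_y})=h(c,b)(\om,\om^2),\qquad
\phi(c'^{\,\tau_y})=(t+\bar t\om,\;t+\bar t\om^2).$$
The first row has no zero entry and the second has exactly one. This contradicts
Lemma \ref{symmetric}.
\end{proof}

\begin{proposition}\label{linear}
If some double $x$ has at most one mark, then $A$ lies in a flip subalgebra.
\end{proposition}

\begin{proof}
Suppose first that $x$ has no mark. By Lemma \ref{one mark}, all edges at $x$ are
monomial. By (\ref{conjugate}) and connectedness, $X$ consists of doubles and all
edges are monomial. Let $G_{yz}=I$ for frames $(b,b')$ and $(c,c')$. Then
$y^{\tau_z}=[b+c]+[b'+c']$. So the union of the supports is a subspace, and hence
equals $\Gm$. The same formula shows that switching the two points of every double
preserves lines. This is the required flip.

Now let $x$ have exactly one mark. Let $B$ be the set of doubles joined to $x$ by
paths of monomial and thick edges. By (\ref{conjugate}) and Lemma \ref{one mark},
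each member of $B$ has exactly one mark. Choose its frame so that this mark is
$(1,1)$. We claim that reversing the frames of all members of $B$ changes no
matrix $G_{yz}$. Then Lemma \ref{extend} completes the proof.

The claim is clear for thin edges, and these include all edges with exactly one
end in $B$. Let $y,z\in B$. Suppose that $G_{yz}$ is monomial, with entries $\lm$
and $\mu$. The element $\tau_z\tau_y$ carries the thin neighbours of $y$ to those
of $z$, so (\ref{conjugate}) gives $\lm=\mu$. Suppose that
$G_{yz}=\left(\begin{smallmatrix}p&q\\r&s\end{smallmatrix}\right)$ is thick. By
Lemma \ref{one mark}, $\{q/p,s/r\}=\{r/p,s/q\}=\{\om,\om^2\}$. Hence $qs=pr$ and
$rs=pq$, which gives $p=s$ and $q=r$.
\end{proof}

\subsection{Gains}

It remains to treat the case where \emph{every double has at least two marks}. We
assume this from now on. By Lemma \ref{one mark}, there are no thick edges.

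A monomial or thin matrix is $\lm R$ for a unique $\lm\in\F_4^*$ and a real matrix
$R$. We call $\lm$ the \emph{gain} of the oriented edge, following the terminology
of gain graphs \cite{z}. A closed walk is \emph{balanced} if the product of its
gains is $1$. A change of frame at $y$ multiplies the gains of the edges leaving
$y$ by a scalar, and those of the edges entering $y$ by its inverse. So balance
does not depend on the frames. We will show that all closed walks are balanced.

Set $\sgn(\om)=1$, $\sgn(\om^2)=-1$ and $\sgn(0)=\sgn(1)=0$.

\begin{lemma}\label{count}
Let $x$ be a double, and let $\dl$ and $\dl'$ be distinct non-zero real rows. If
$\sum_i[v_i]\in A$ and $\phi(v_i)=\dl'+t_i\dl$ for all $i$, then
$\sum_i\sgn(t_i)=0$ in $\F$.
\end{lemma}

\begin{proof}
As $\phi(v_i)\neq0$, no $[v_i]$ lies in $\supp(x)$. The first entry of
$\dl'+t\dl$ vanishes for one of the values $t=\om,\om^2$, and the second entry
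vanishes for the other. So $([a]-[a'],[v_i])=\pm\frac\eta2\sgn(t_i)$, with a sign
independent of $i$. Now apply Lemma \ref{primitive}.
\end{proof}

\begin{lemma}\label{triangle}
Let $x,y,z$ be a triangle in which $y$ and $z$ are thin neighbours of the double
$x$ with different marks. Then the triangle is balanced.
\end{lemma}

\begin{proof}
Scale the frames of $y$ and $z$ so that all rows of $G_{yx}$ equal the mark
$\dl'$, and all rows of $G_{zx}$ equal the mark $\dl$. Both matrices are then
real. Let $\lm$ be the gain of $G_{yz}$. Lemma \ref{count} applies to
$T_z(y)=\sum_{b,c}[b+h(b,c)c]$, so the integer $s=\sum_{b,c}\sgn h(b,c)$ is zero
in $\F$. The matrix $G_{yz}$ has $r\in\{1,2,4\}$ non-zero entries, and their
product is $\om^s=\lm^r$. If $\lm\neq1$, then $3$ does not divide $s$. As
$|s|\leq4$, this gives $s\in\{\pm1,\pm2,\pm4\}$, a contradiction.
\end{proof}

Suppose that there are unbalanced closed walks, and call the shortest ones
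\emph{bad}. These are chordless cycles. We need the following observation. Let
$R\neq0$ and $R'$ be real matrices, and let $\lm\notin\F_2$.
\begin{equation}\label{sum}
\text{If $\lm R+R'$ is a multiple of a real matrix, then $R'\in\{0,R\}$.}
\end{equation}
Indeed, every matrix has a unique expression $\lm R+R'$ with real $R$ and $R'$,
and the non-zero scalars are $1$, $\lm$ and $\lm+1$.

\begin{lemma}\label{bad}
\begin{itemize}
\item[{\rm(a)}] In a bad triangle $x,y,z$, the matrix $G_{yx}G_{xz}$ is a
multiple of $G_{yz}$, possibly zero. Hence the triangle has $0$, $1$ or $3$
monomial edges.
\item[{\rm(b)}] A bad cycle of length at least four consists of doubles and thin
edges.
\item[{\rm(c)}] In a bad cycle with only thin edges, the two neighbours of any
double have the same mark at it.
\item[{\rm(d)}] Let $y,x,z$ be consecutive on a bad cycle, and let $w\in X$ satisfy
$G_{wx}G_{xy}\neq0\neq G_{wx}G_{xz}$. Replacing $y$ by $y^{\tau_x}$ and $z$ by
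$z^{\tau_x}$ where necessary, we get a bad cycle in which $y$ and $z$ are adjacent
to $w$. The matrices of its edges change only by non-zero scalars.
\end{itemize}
\end{lemma}

\begin{proof}
In a bad triangle, choose frames with $G_{yx}$ and $G_{xz}$ real. Then
$G_{yz}=\lm R$ with $R$ real and $\lm\notin\F_2$. By (\ref{move}) and (\ref{sum}),
$G_{yx}G_{xz}\in\{0,R\}$. This gives (a).

On a longer bad cycle, $G_{yx}G_{xz}=0$ for all consecutive $y,x,z$. Otherwise
(\ref{shorten}) would give a shorter unbalanced closed walk. This proves (b), and
also (c) for such cycles. For triangles, (c) is Lemma \ref{triangle}.

For (d), by (\ref{move}), $w$ is adjacent to $y$ or to $y^{\tau_x}$. Replacing $y$
by $y^{\tau_x}$ changes no edge matrix of the cycle, except that in a triangle
$\lm R$ may become $(\lm+1)R$. So the cycle stays bad. The same holds for $z$.
\end{proof}

\begin{proposition}\label{balanced}
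All closed walks are balanced.
\end{proposition}

\begin{proof}
We exclude the possible bad cycles in turn.

\medskip\noindent
{\bf Case 1: a triangle with exactly one monomial edge.} Let $yz$ be this edge and
$x$ the third vertex. If $x$ were single, $G_{yx}G_{xz}$ would have rank one,
contrary to Lemma \ref{bad}(a). So $x$ is a double. By Lemma \ref{triangle}, $y$
and $z$ have the same mark at $x$. Take a thin neighbour $w$ of $x$ with another
mark. By Lemma \ref{bad}(d), we may assume that $w$ is adjacent to $y$ and $z$.

Choose frames with $G_{wx}$, $G_{yx}$ and $G_{zx}$ real, and let $\lm\notin\F_2$
be the gain of $G_{yz}$. By Lemma \ref{triangle}, $G_{wy}$ and $G_{wz}$ are real.
So the triangle $w,y,z$ is bad, and $G_{wy}G_{yz}=\lm G_{wz}$ by Lemma
\ref{bad}(a). For $w^*=w^{\tau_y}$, we get
$$G_{w^*z}=(1+\lm)G_{wz},\qquad G_{w^*x}=G_{wx}+G_{wy}G_{yx}.$$
The second matrix is real, and $G_{w^*x}G_{xz}=G_{wx}G_{xz}\neq0$. Thus $w^*,x,z$
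is a bad triangle. By Lemma \ref{triangle}, the edge $w^*x$ is not thin.

Lemma \ref{bad}(a), applied to this triangle, gives $G_{wz}=G_{wx}G_{xz}$. By
symmetry, $G_{wy}=G_{wx}G_{xy}$. Since $x$ is a thin neighbour of the double $y$,
we have $G_{xy}G_{yx}=0$. Hence $G_{w^*x}=G_{wx}$ is thin, a contradiction.

\medskip\noindent
{\bf Case 2: a cycle with only thin edges, containing a double.} Let the cycle be
$x,y_1,\ldots,y_k$, where $x$ is a double and $k\geq2$. Let $\dl$ be the common
mark of $y_1$ and $y_k$ at $x$. Take a thin neighbour $w$ of $x$ with a mark
$\dl'\neq\dl$. By Lemma \ref{bad}(d), we may assume that $w$ is adjacent to $y_1$
and $y_k$. The triangles $x,w,y_1$ and $x,w,y_k$ are balanced, so
$w,y_1,\ldots,y_k$ is also a bad cycle. In particular, it is chordless. By Lemma
\ref{bad}(a),(b) and Case 1, its edges are thin. So Lemma \ref{bad}(c) applies to
both cycles.

At each double $y_j$, choose the frame so that its neighbours on the two cycles
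have mark $(1,1)$. Scale the frames of $y_1$, $y_k$ and $w$ so that $\phi$ takes
the values $\dl$, $\dl$ and $\dl'$ on them. Then all entries of $G_{y_jy_{j+1}}$
equal one scalar $\lm_j$, and $\lm=\lm_1\cdots\lm_{k-1}\notin\F_2$. The matrices
$G_{wy_1}$ and $G_{wy_k}$ are real and have constant rows. If $w$ is a double,
then $y_1$ and $y_k$ have the same mark at $w$. So there is one non-zero real
column $(\beta_d)$, indexed by the frame of $w$, such that $h(d,b)=\beta_d$ for
all $b$ in the frames of $y_1$ and $y_k$.

Consider $T_{y_k}(\cdots T_{y_1}(w)\cdots)\in A$. It has one term $[v]$ for each
choice of frame vectors $d,b_1,\ldots,b_k$, namely
$$v=d+\beta_d\sum_{j=1}^{k-1}\lm_1\cdots\lm_{j-1}b_j+\beta_d(1+\lm)b_k.$$
Since $\phi(b_j)=0$ for $1<j<k$, we have $\phi(v)=\dl'+\lm\beta_d\dl$. By Lemma
\ref{count}, a power of $2$ times $\sum_d\sgn(\lm\beta_d)$ is zero in $\F$. But
this sum is $\sgn(\lm)$ or $\sgn(\lm\mu)+\sgn(\lm\bar\mu)$ with $\mu\neq0$. So it
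equals $\pm1$ or $\pm2$, a contradiction.

\medskip\noindent
{\bf Case 3: a triangle $x,y,z$ with three monomial edges.} Take a thin neighbour
$w$ of $x$. As before, we may assume that it is adjacent to $y$ and $z$. Choose
frames with $G_{xy}=G_{xz}=I$ and $G_{wx}$ real. By Lemma \ref{bad}(a),
$G_{yz}=\lm I$ with $\lm\notin\F_2$. By Cases 1 and 2, the triangles on the edge
$wx$ are balanced, so $G_{wy}$ and $G_{wz}$ are real. Thus the triangle $w,y,z$ is
bad. By Case 1 and Lemma \ref{bad}(a), $G_{wy}=G_{wz}=R$ is monomial. By
(\ref{move}), the matrix of $w^{\tau_y\tau_x}$ with $z$ is
$$(R+\lm R)+(G_{wx}+R)=\lm R+G_{wx}.$$
This contradicts (\ref{sum}), since $G_{wx}$ has rank one.

\medskip\noindent
{\bf Case 4: a triangle of singles.} By the previous cases, all bad cycles are of
this kind. Choose one with a vertex $x$ as close as possible to a double. Let $w$
be the next vertex on a shortest path from $x$ to that double. Since $x$ is
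single, Lemma \ref{bad}(d) applies, and we may assume that $w$ is adjacent to all
three vertices. Then one of the three resulting triangles through $w$ is bad. But
$w$ is a double or is closer to a double than $x$. This is the final
contradiction.
\end{proof}

We can now finish the proof of Theorem \ref{converse}. Scale the frames so that
all edges of a spanning tree have gain $1$. By Proposition \ref{balanced}, every
$G_{yz}$ is then real. So reversing the frames of all doubles conjugates every
$G_{yz}$, and Lemma \ref{extend} gives the flip. \qed

\section{Discussion}\label{discussion}

Theorem \ref{converse} fails for $\eta=2$, which is admissible when the
characteristic is not $3$. Let $e_1,\ldots,e_4$ be an orthonormal basis of a
unitary space over $\F_4$. The $18$ points $[e_i+\lm e_j]$, with $i<j$ and
$\lm\neq0$, form a connected classical Fischer space. For $\eta=2$, sending each
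of them to the transposition $(i,j)$ defines a homomorphism onto the Matsuo
algebra of $S_4$, and it preserves the Frobenius form.

Let $A$ be generated by all double axes. Its image is spanned by the three double
axes of $S_4$, which are primitive in their span \cite[Section 5]{gjmss}. By Lemma
\ref{primitive}, $A$ is primitive. Every point is the intersection of the supports
of two double axes, so no flip fixes $A$.

The flip in Theorem \ref{converse} need not switch the points of every generating
double axis. For instance, no automorphism of the Fischer space of $S_4$ does this
for all three of its double axes.

Theorems \ref{series} and \ref{converse} suggest that normal $2$-subgroups are the
only obstruction. We have not proved this.

\begin{question}
Suppose that $\eta\neq2$, and that the ambient space is connected and comes from a
finite group $G$ with $O_2(G)\leq Z(G)$. Does the conclusion of Theorem
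\ref{converse} hold? In particular, does it hold for the five groups in Corollary
\ref{fischer}?
\end{question}

\end{document}
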